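# Optimal Colored Range Reporting in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give optimal data structures for two reporting problems on $n$ colored points in $\mathbb R^3$. Let $k$ be the number of distinct colors in the query range.

1. For halfspace ranges (and hence for disks in the plane), we obtain $O(n)$ space and $O(\log n+k)$ worst-case query time. Earlier output-sensitive structures with near-linear space and polylogarithmic overhead used $O(n\log n)$ space and spent at least about $\sqrt{\log n}$ time per color.

2. For dominance ranges with coordinates in $\{1,\dots,U\}$, we obtain $O(n)$ space and $O(\log\log U+k)$ worst-case query time. The same query time holds for arbitrary axis-aligned boxes with $O(n\log^3 n)$ space. The earlier bounds were $O(\log\log U+k\log\log n)$ (expected) and $O(\frac{\log n}{\log\log n}+k)$.

The solutions combine separator-based approximations of convex polytopes, subdivisions of low stabbing number, random sampling of colors, and bit packing.

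## 1 Introduction

In *colored range reporting*, we preprocess $n$ colored points so that the $k$ distinct colors inside a query range can be listed quickly. The problem has been studied for three decades; see the survey [18]. A range may contain far more than $k$ points, and the usual ways of avoiding duplicates perform a separate search for each reported color. We show that the two basic three-dimensional problems can be solved within the optimal bounds known for their uncolored versions.

### 1.1 Colored 3D halfspace range reporting

Without colors, Afshani and Chan [2] achieved $O(n)$ space and $O(\log n+k)$ query time. With colors, a reduction to emptiness gives $O(n\log n)$ space and $O(k\log^2n)$ time [18]. Chan, He, and Nekrich [7] lowered the time to $O(k\log n)$ in expectation.

The best bounds we know of are due to Afshani, Nekrich, and Staals [3]. If there are $m$ colors in total, they obtain $O(\log n+k\log(m/k)\sqrt{\log n})$ time with $O(n\log n)$ space, or $O((\log n+m)\log\log n)$ time with $O(n)$ space.

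We obtain $O(n)$ space and $O(\log n+k)$ worst-case time (Theorem 15). The model is the real RAM with the usual operations on $O(\log n)$-bit integers, and we make the customary general position assumption. The time bound is optimal in the algebraic decision tree model, already for one color.

### 1.2 Colored 3D orthogonal range reporting

Here the model is the word RAM and coordinates lie in $\{1,\dots,U\}$, with $U\ge n$. For dominance ranges, Chan and Nekrich [9] observed that $O(n)$ space and $O(\frac{\log n}{\log\log n}+k)$ time are possible. Chan, He, and Nekrich [7] obtained $O(\log\log U+k\log\log n)$ expected time, with $O(n\log n)$ space for dominance ranges and $O(n\log^{2+\varepsilon}n)$ space for boxes.

We obtain $O(\log\log U+k)$ worst-case time, with $O(n)$ space for dominance ranges (Theorem 18) and $O(n\log^3n)$ space for boxes (Corollary 19). For $U=n^{O(1)}$, the predecessor lower bound [23] shows that this time is optimal among structures of size $O(n\operatorname{polylog}n)$.

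All our query algorithms are deterministic. Preprocessing is Las Vegas and takes expected polynomial time; we do not match the near-linear preprocessing of [7]. Our space bound for general boxes is also larger than theirs.

### 1.3 Techniques

In the dual, each color is a convex polytope, and we must list the polytopes that do not contain the query point.

Our first method (Section 2) reaches the optimal time with $O(n\operatorname{polylog}n)$ space. We sandwich each polytope between two simpler ones that touch along a planar separator. The gap between them falls apart into small *pockets*, of which a line meets at most two. This lets us search many polytopes simultaneously. Inner and outer approximations, and overlays of convex polytopes, were used for iterated search in [3]. Sampling whole color classes comes from [7] (see also [5]), and the low stabbing number of convex polytopes from [4].

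Our second method (Section 3) makes the space linear. For each guess of $k$, it divides the input into a *light* part, which behaves like uncolored data, and a *heavy* part, which has a sparse convex approximation. Each guess then costs only $O(n)$ additional bits on average.

Section 4 reuses this division for dominance ranges, together with a new search among nested staircases that builds on Chan's universe reduction [6].

## 2 Colored 3D Halfspace Range Reporting: First Method

### 2.1 Preliminaries

By keeping six copies of the structure, we may assume that the query is $ax+by+z\ge d$ with $|a|,|b|\le1$. We clamp $d$ to a bounded interval. After dualization, the input consists of $n$ colored nonvertical planes, and the query is a point $q$ interior to a fixed box $W_0$. A color is *present* at $q$ if one of its planes passes below $q$. The *depth* of $q$ is the number of colors present. We perturb $q$ symbolically, mainly upward, so that it avoids every plane that we construct. Such points are called *generic*.

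Fix a box $W$ containing $W_0$ in its interior, a tetrahedron $T\subset W$ below all input planes, and a point $o$ interior to $T$. A *polytope* is a full-dimensional convex polytope in $W$, and $|X|$ is its number of facets. Let $X_c$ be the part of $W$ on or below all planes of color $c$.

For a facet $f$, let $f^+$ be the open halfspace that $f$ separates from its polytope. A point of $f^+$ is *beyond* $f$, and $f$ is a *witness* for that point. The *stabbing number* of a family of polytopes is the largest number of their interiors met by one line.

We use three standard tools.

- **Shallow cuttings** [11, 21]. Given $N$ planes and $x\ge1$, there are $O(1+N/x)$ disjoint downward vertical prisms that cover all points with at most $x$ planes below them. Each prism meets $O(x)$ planes, its *conflict list*. The prism containing a point can be found in $O(\log N)$ time. Weighted planes are handled by replication.

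- **The slab method** [15]. A point can be located in an arrangement of $t$ planes with $t^{O(1)}$ space and $O(\log t)$ comparisons, each involving the point and $O(1)$ of the planes.

- **The Clarkson–Shor inequality** [13]. Sample objects independently with probability $p\le1/2$. Suppose a configuration appears iff $O(1)$ specified disjoint sets of objects are each hit by the sample and $\ell$ other objects are all missed. Since $(1-p)^\ell\le e^{-p\ell/2}(1-p/2)^\ell$,
$$\ell\cdot\Pr\nolimits_p[\text{it appears}]=O(1/p)\cdot\Pr\nolimits_{p/2}[\text{it appears}].\tag{1}$$

### 2.2 Combinatorial lemmas

The first lemma is essentially known [4, 14].

**Lemma 1.** *Let $Y$ be a polytope with $r$ facets. Then $W$ has a subdivision into $O(r)$ polytopes of constant complexity, with stabbing number $O(\log r)$. Each is either a tetrahedron spanned by vertices of $Y$, or lies beyond a facet of $Y$ and is bounded by facet planes of $Y$ and $W$. The tetrahedra support point location in $O(\log r)$ time with $O(r)$ space.*

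*Proof.* Take the inner and outer Dobkin–Kirkpatrick hierarchies of $Y$, never deleting a facet of $W$. They form $O(\log r)$ nested polytopes. The gap between two consecutive ones consists of mutually disconnected caps of constant complexity, and we triangulate each inner cap from its deleted vertex. A line meets each gap in at most two intervals, hence in at most two caps. Point location follows the ray from an interior point through the query, up the hierarchy. ∎

**Lemma 2.** *Let $X,\Delta$ be polytopes with $|\Delta|=O(1)$, and suppose $e$ edges of $X$ meet the interior of $\Delta$. Then some $O(e+1)$ facets of $X$ include a witness for every generic point of $\Delta\setminus X$.*

*Proof.* If the interiors are disjoint, Helly's theorem gives four such facets. Otherwise take the facets that meet the interior of $\Delta$. At most $2e$ of them have an edge there. Each of the others contains a whole cross-section of $\Delta$, so some vertex $v$ of $\Delta$ is beyond it. The segment from a fixed interior point of $X\cap\Delta$ to $v$ leaves $X$ through the relative interior of that facet. Hence $v$ determines the facet. ∎

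The next lemma extends the overlay bound of [3]. The *pattern* of a point is the set of polytopes that contain it.

**Lemma 3.** *If a family of polytopes has $N$ facets in total and stabbing number $\sigma$, generic points realize $O(N\sigma^2)$ patterns.*

*Proof.* Choose one point for each pattern. Shrink the polytopes slightly into general position without changing these patterns, and add $W$. Each of the $O(N)$ edges crosses $O(\sigma)$ facets. A segment common to two facets ends at an original vertex or at such a crossing, so there are $O(N\sigma)$ of these segments. Each again crosses $O(\sigma)$ facets, giving $O(N\sigma^2)$ vertices. Every region has a lowest vertex, and each vertex serves $O(1)$ regions. ∎

### 2.3 Pockets

The *scales* are $1$ and the numbers $2^{2^j}$ for $j\ge0$. We write $s'$ for the scale just below $s$.

Let $X\supseteq T$ be a polytope with $N$ facets, and triangulate its boundary. Apply planar separators recursively to the dual graph [16]. For every scale $s$, this partitions the triangles into *patches* of at most $s$ triangles. The partitions are nested, and the set $\Gamma_s$ of edges between different patches has size $O(N/\sqrt s)$. Define
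$$I_s=\operatorname{conv}(T\cup\Gamma_s),\qquad O_s=W\setminus\bigcup\{f^+: f\text{ is a facet of }X\text{ containing an edge of }\Gamma_s\}.$$
Then $I_s\subseteq I_{s'}\subseteq X\subseteq O_{s'}\subseteq O_s$, and $|I_s|+|O_s|=O(N/\sqrt s+1)$. At scale $1$ both polytopes equal $X$. Once $s$ is at least the number of triangles, $I_s=T$ and $O_s=W$.

Project radially from $o$ onto $\partial X$. The *pocket* of a patch is the set of points of $O_s\setminus I_s$ that project into that patch.

**Lemma 4.** *Every connected subset of $O_s\setminus I_s$ lies in one pocket. In particular, a line meets at most two pockets, and a halfspace disjoint from $I_s$ meets at most one.*

*Proof.* Consider the ray from $o$ through a point $y\in\Gamma_s$. It lies in $I_s$ up to $y$ and outside $O_s$ after $y$. So no point of $O_s\setminus I_s$ projects onto $\Gamma_s$. On $\partial X\setminus\Gamma_s$ the patch is locally constant. ∎

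The *$s$-label* of $q$ is IN if $q\in I_s$, OUT if $q\notin O_s$, and the pocket containing $q$ otherwise.

Fix a small constant $\varepsilon>0$. At scale $s$, the notation $O^*$ hides constants depending on $\varepsilon$ and factors $s^{O(\varepsilon)}$, where the constant in the exponent is absolute. We choose $\varepsilon$ so that every such factor below is at most $s^{1/8}$.

**Lemma 5.** *For $s>1$, each pocket $\pi$ has a search tree of a fixed constant depth with the following properties.*

1. *Each node has $O^*(1)$ test planes, and the position of $q$ relative to them selects a child. For generic $q\in\pi$, the leaf reached determines the $s'$-label of $q$, and a witness facet of $X$ if that label is OUT.*
2. *The trees have $O^*(N/s^{1/4}+1)$ nodes in total.*
3. *The pockets are subdivided into convex pieces, each of which determines its pocket and its leaf. The pieces have $O^*(N/s^{1/4}+1)$ facets in total and stabbing number $O^*(1)$.*

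*Proof.* Let $f$ be a facet of $I_s$, $I_{s'}$, or $O_{s'}$. By Lemma 4, $f^+\cap O_s$ is empty or lies in one pocket, to which we say that $f$ *belongs*. Let $F_1,F_2,F_3$ be the facets of these three polytopes that belong to $\pi$, and let $t\ge1$ be their total number. A point of $\pi$ is beyond no other facet of the three polytopes. Over all pockets, $\sum t=O(N/s^{1/4}+1)$.

We also have $t=s^{O(1)}$. To see this, replace each facet of $O_{s'}$ by the coplanar facet of $X$. A facet $f$ belonging to $\pi$ lies in $O_s$, and so, by convexity, in the closure of $f^+\cap O_s$. Its vertices are therefore vertices of the patch or of $T$, and there are at most $3s+4$ of those.

We first build a tree for a single list $F$. Let $r$ be the larger of $\lceil s^\varepsilon\rceil$ and a large constant. By the $\varepsilon$-net theorem [20], some $r$ members of $F$ define, with $W$, a polytope $Y$ in which each point is beyond $O(|F|\log r/r)$ members of $F$. (If $|F|\le r$, take all of $F$.) The children are the cells of Lemma 1 for $Y$, intersected with the current region. A cell outside $Y$ is a leaf and has a witness. In a tetrahedron we recurse on the members of $F$ that one of its vertices is beyond, stopping when the list is empty.

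At each level, individual lists shrink by a factor of at least $\sqrt r$, and their total length grows by a factor $O(\log r)$. The depth is thus $O(1/\varepsilon)$. The leaves are $O^*(t)$ polytopes of constant complexity, with stabbing number $(\log r)^{O(1/\varepsilon)}=O^*(1)$.

Now run the trees for $F_1,F_2,F_3$ one after another. Delete nodes whose regions have empty interior, and pad to a fixed depth. By Lemma 3 there are still $O^*(t)$ leaves, and their stabbing number is $O^*(1)$. A witness in $F_3$ gives the label OUT. Otherwise, the absence of a witness in $F_2$ gives IN. In the remaining case, the witness in $F_2$ identifies a pocket at scale $s'$ by Lemma 4. This proves (1) and (2).

The pieces are the intersections with $O_s$ of the leaves that have a witness in $F_1$. They subdivide $\pi$. A line meets at most two pockets, and hence $O^*(1)$ pieces. In particular, each edge of $O_s$ meets the interiors of $O^*(1)$ of these leaves, so Lemma 2 bounds the total number of facets. ∎

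We can now decide whether $q\in X$ by descending through the scales. A *step* moves down one level of a search tree. Between steps, the *state* of $X$ is IN, OUT, or a tree node. At scale $s$, the state is determined by the pattern of $q$ with respect to $I_s$, $O_s$, and the pieces.

**Lemma 6.** *Given $m$ polytopes containing $T$, with $N$ facets in total, there is a structure of size $O(Nm^{O(1)})$ that returns, in $O(\log N+m)$ time, a witness for each polytope not containing $q$.*

*Proof.* Perform the steps for all $m$ polytopes in lockstep. Start from the least scale that bounds the number of triangles of each polytope, which is $O(N^2)$. By Lemmas 3 and 5, only $O^*((N/s^{1/4}+m)m^2)$ tuples of states occur in a step at scale $s$.

For each tuple, store the slab structure for its $O^*(m)$ test planes. Each cell points to the next tuple and lists the newly found witnesses. Summing over scales gives the space bound. The time is
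$$O\Big(m+\sum_s\log(ms)\Big)=O(m+\log N+\log m\log\log N)=O(\log N+m).\qquad∎$$

### 2.4 The general case

It remains to narrow the search to few colors. For later use, we let each color $c$ have a polytope $J_c\supseteq T$, called its *guard*. We say that $c$ is a *candidate* at $q$ if $q\notin J_c$. By convexity, a candidate anywhere in a simplex is a candidate at one of its vertices.

**Lemma 7.** *Suppose the guards have at most $N$ facets in total, and $1\le K\le N$. There is a polytope $P$ with $O((N/K)\log N)$ vertices that contains every point of $W$ with at most $K$ candidates, and in which every point has $O(K)$ candidates.*

*Proof.* Assume general position. (Otherwise shift the facets outward infinitesimally and pass to the limit.) Sample each color with probability $1/(2K)$, and intersect the sampled guards with $W$. The result has $O(N/K)$ vertices in expectation. Triangulate each facet from its bottom vertex and cone to $o$.

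A tetrahedron appears iff its $O(1)$ defining colors are sampled and no candidate at its vertices is sampled. A generic point $q$ with at most $K$ candidates is covered with probability at least $1/2$. Summing (1) over the possible tetrahedra containing $q$ shows that the vertices of its tetrahedron have $O(K)$ candidates in expectation. Hence, with probability at least $1/4$, the point $q$ is covered by a tetrahedron whose vertices have $O(K)$ candidates.

There are only polynomially many combinatorially different $q$, so $O(\log N)$ repetitions cover them all. Let $P$ be the convex hull of $T$ and these tetrahedra. Carathéodory's theorem bounds the number of candidates in $P$. Nongeneric points are covered by closure, since moving toward $T$ creates no candidates. ∎

**Lemma 8.** *Suppose each color has a guard and $O(1)$ further polytopes containing $T$, with $N$ facets in total. Let $K$ and $P$ be as in Lemma 7. With $O(N\operatorname{polylog}N)$ space we can test whether $q\in P$ in $O(\log N)$ time. If so, we can list the candidates at $q$ in any order fixed in advance, in $O(\log N+K)$ time. The list includes a witness for each of their polytopes that does not contain $q$.*

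*Proof.* Triangulate $P$ by Lemma 1. For each tetrahedron, list the $O(K)$ candidates at its vertices, and reduce their polytopes by Lemma 2. Each edge meets $O(\log N)$ tetrahedra, so the total size is $O(N\log N)$. Cut each ordered list into groups of $\lceil\log N\rceil$ colors and apply Lemma 6 to each group. A query locates its tetrahedron and searches $O(1+K/\log N)$ groups, each in $O(\log N)$ time. ∎

Take $J_c=X_c$, and try $K=\log n,\,2\log n,\,4\log n,\dots$ until $q\in P$. This gives:

**Theorem 9.** *Colored halfspace range reporting in $\mathbb R^3$ can be solved with $O(n\operatorname{polylog}n)$ space and $O(\log n+k)$ query time.*

**Remark.** Every plane used in this structure is obtained from $O(1)$ input planes and facets of $W$ and $T$, by $O(1)$ joins and intersections. We may store this description instead of the coefficients. So if the $i$-th input plane can be fetched in constant time, the structure occupies only $O(n\operatorname{polylog}n)$ *bits*.

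## 3 Colored 3D Halfspace Range Reporting: Second Method

### 3.1 Anchors and guards

Our *items* are the $O(n)$ boundary triangles of the polytopes $X_c$ that lie on input planes. We say that $q$ is *above* an item if it is above the item's plane. If $c$ is present at $q$, the segment $oq$ leaves $X_c$ through exactly one item, the *owner* of $c$ at $q$.

Let $S$ be the scale with $\log^Cn\le S<\log^{2C}n$, for a large constant $C$. We process the *levels* $K=1,2,4,\dots$ in order, up to the first one that is at least $n$. At level $K$ we repeat the following as long as possible:

> Find a generic point $a\in W_0$ of depth at most $K$ that is above more than $SK$ unanchored items. Anchor all these items at $a$, and give them *rank* $K$.

Items that are never anchored have rank $\infty$. At level $K$, an item is *heavy* if its rank is at most $K$, and *light* otherwise. We call $a$ an *anchor of $c$* if an item of color $c$ is anchored at $a$. Two facts follow directly.

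- A generic point of $W_0$ of depth at most $K$ is above at most $SK$ light items.
- There are at most $n'=O(n/S)$ pairs $(c,a)$ in which $a$ is an anchor of $c$. Indeed, each repetition creates at most $K$ pairs and consumes more than $SK$ items.

**Lemma 10.** *For each level $K$, the colors with heavy items have guards $J_c\supseteq T$, with $O(n'\log n)$ facets in total, such that:*

1. *no point of $J_c$ is above a heavy item of color $c$;*
2. *every point of $W_0$ of depth at most $K$ has $O(K)$ candidates.*

*Proof.* If $K\ge n'$, take $J_c=T$. Otherwise consider only the anchors from levels up to $K$. Surround each vertex of the arrangement in $W_0$ that has depth at most $K$ by a tiny tetrahedron. This gives a set $V$ of $O(n^3)$ points of depth at most $K+3$, whose convex hull contains all the points in (2). We take $V$, the anchors, and the vertices of $T$ in general position. By Carathéodory's theorem, it suffices to prove (2) for the points of $V$.

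We claim that for every $V'\subseteq V$ there are guards $J'_c$ satisfying (1), with $O(n')$ facets in total, for which half of the points of $V'$ have $O(K)$ candidates. Given the claim, $O(\log n)$ rounds take care of all of $V$. We then let $J_c$ be the convex hull of the guards of $c$ from all rounds. This preserves (1), and a candidate for the final guards is a candidate in every round.

*Construction.* Form a random set $Y$ as follows. Include the vertices of $T$. Include each point of $V'$ with probability $\beta=\min\{1,n'/(K|V'|)\}$. For each pair $(c,a)$, include $a$ with probability $1/(2K)$. Thus $\mathbb E|Y|=O(n'/K)$. Put
$$Z_c=\operatorname{conv}(Y\cap X_c),\qquad J'_c=\{q\in W:\text{ the segment }aq\text{ meets }Z_c\text{ for every anchor }a\text{ of }c\}.$$
Then $J'_c\supseteq Z_c\supseteq T$. Property (1) holds because a heavy item has its anchor above it and $Z_c$ on or below it.

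Call a facet of $Z_c$ *lit* if an anchor of $c$ is beyond it. The shadow of $Z_c$ cast from $a$ is a convex polyhedron, each of whose bounding planes supports $Z_c$ along an edge of a lit facet. Among halfspaces that support $Z_c$ along one edge, the two extreme ones imply the rest. Hence the polytopes $J'_c$ have $O(L)$ facets in total, where $L$ counts the lit facets over all colors.

*Bounding $L$.* Some lit facets are facets of $\operatorname{conv}Y$. Fix the sample from $V'$ and apply (1) to the sampled pairs. It shows that the number of incidences between a facet of $\operatorname{conv}Y$ and a pair whose anchor is beyond it has expectation $O(K\,\mathbb E|Y|)=O(n')$.

For the other lit facets, fix $Y$. Consider an oriented triangle $f$ with some point of $Y$ beyond it, and let $m_f$ be the number of colors $c$ for which $f$ is a facet of $Z_c$. All these colors are present at that point, so $m_f=O(K)$. Sample colors with probability $1/(2K)$, and delete the points of $Y$ at which a sampled color is present. The triangle $f$ is a facet of the remaining hull if one of its $m_f$ colors is sampled and none of the $O(K)$ colors present at its vertices is. These two sets of colors are disjoint, so this has probability $\Omega(m_f/K)$. Therefore $\sum_fm_f=O(K|Y|)$, and $\mathbb E L=O(n')$.

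*Bounding the candidates.* A point $q\in V'$ has at most $K+3$ candidates that are present. Suppose $c$ is an absent candidate, so that $q\in X_c\setminus J'_c$. Then $q\notin Y$, and some segment $aq$ misses $Z_c$.

Adding $q$ to $Y$ makes it a vertex of $Z'=\operatorname{conv}(Z_c\cup\{q\})$. Moreover, $a$ is beyond a facet of $Z'$ at $q$. Otherwise the ray from $q$ through $a$ would meet $Z_c$ after $a$, giving $a\in Z'\subseteq X_c$, which is false. So $q$ becomes a vertex of a lit facet of color $c$.

The lit facets have $3L$ vertex incidences. Comparing the outcomes with and without $q$ in the sample, the expected number of absent candidates, summed over $V'$, is at most
$$\frac{1-\beta}{\beta}\cdot3\,\mathbb EL=O(K|V'|).$$
Markov's inequality now proves the claim. ∎

### 3.2 Heavy items

Fix a level, and consider only the colors with heavy items. Give each of them its guard $J_c$ and the polytopes $I_S,O_S$ of $X_c$. These have $N=O(n'\log n+n/\sqrt S)$ facets in total. In this subsection, we let $K$ denote the bound on candidates from Lemma 10, capped at $N$.

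Apply Lemma 8. For large $C$, it uses $O(n/\log n)$ words, and $|P|K=O(n/S^{1/4})$. For $q\in P$, it returns the $O(K)$ candidates. By Lemma 4, their witnesses determine their $S$-labels.

We must still perform the steps at scales $s\le S$ for all candidates, in constant amortized time each, using only $O(n)$ bits for this level. The search trees do not depend on the level. They are stored once, in $O(n)$ words.

**Codes.** Relative to its $S$-label, a state can be encoded in $O(\log S)$ bits. The code lists the index of each successive patch within its parent, followed by the path in the current search tree. IN and OUT have special codes. A dictionary, shared by all levels, converts an $S$-label and a code into a node in constant time. During a query we keep the codes of the candidates packed in an array.

**Classes and chunks.** Give each color an independent uniform *priority* in $\{0,\dots,K'-1\}$, where $K'$ is the least power of two that is at least $K$. Have Lemma 8 list the candidates by priority, breaking ties by name.

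At scale $s$, let $B=\log^2s$. Cut the priorities into intervals of length $B$, called *classes*. A color falls into a given class with probability $p\le B/K$. Cut the candidates of each class into consecutive *chunks* of $B$ colors, the last one possibly shorter. Every query has $O(K/B+1)$ chunks. After computing prefix counts once, we can find them in that much time.

**Keys.** Assign a random $O(\log n)$-bit integer to each pair of a color and an $S$-label. The *fingerprint* of a chunk is the sum of the integers of its members, and is obtained in constant time from prefix sums. Only polynomially many chunks can occur, so we may assume that distinct sets of pairs have distinct fingerprints.

The *key* of a chunk consists of its fingerprint and its packed codes. It has $O(\log n)$ bits, and it determines the members and their states.

**Lemma 11.** *In any step at scale $s\le S$, the expected number of keys arising from all generic $q\in P$ is $O^*(n/s^{1/4})$.*

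*Proof.* Let $\mathcal F_c$ consist of $J_c$, the polytopes $I_S,O_S,I_s,O_s$ of $X_c$, and its pieces at scale $s$. Each family has stabbing number $\sigma=O^*(1)$. Together they have $N_s=O^*(n/s^{1/4})$ facets.

The *type* of $q$ records its candidates, their $S$-labels, and its patterns in their families. Pick a representative point of each type, independently of the priorities. Slightly enlarge each $J_c$ and $I_S$, and slightly shrink $P$ and all other polytopes. We do this so that general position holds and no representative changes its membership in any polytope.

For a class $Q$, remove from $P$ the sets $\partial F\setminus\operatorname{int}J_c$ for all $c\in Q$ and $F\in\mathcal F_c$. Representatives in the same remaining component agree on all colors of $Q$; for the $S$-labels this follows from Lemma 4. So a component accounts for at most as many keys as it has candidates from $Q$. We charge these to its lowest vertex. For each class, a vertex is charged by $O(1)$ components.

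To count these vertices, call a point of $P$ a *vertex* if it lies on three facets from the families or from $P$, and is not interior to the guard of any color contributing one of those facets. Its *order* is the number of contributing colors. Define *edges* in the same way, as maximal segments on two facets. Let $V_i$ be the number of vertices of order $i$.

Vertices of order $1$ with at most one facet from $P$ number $O(N_s\sigma^2)$, by the proof of Lemma 3 applied to each family. A segment in $P$ has $O(K)$ candidates along its whole length, so it contains $O(K\sigma)$ crossings with the facets of candidates. Applying this to the edges of $P$ gives
$$V_1=O(N_s\sigma^2+|P|K\sigma)=O^*(n/s^{1/4}).$$

An edge ends where it leaves a facet, leaves $P$, or enters the guard of a contributing color. Its endpoints therefore have the same order as the edge, and there are $O(V_i)$ edges of order $i$. For $i=1,2$, a vertex of order $i+1$ lies on an edge of order $i$: drop a color that contributes only one facet. Hence $V_{i+1}=O(K\sigma V_i)$.

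A vertex of order $i\ge1$ is charged only if its colors lie in one class, which has probability $O(p^{i-1})$. Conditioned on this, that class has $O(1+pK)=O(B)$ candidates there in expectation. Each vertex of $P$ is charged $O(K)$ over all classes. The expected total is
$$O\big(B(V_1+pV_2+p^2V_3)+|P|K\big)=O^*(n/s^{1/4}).\qquad∎$$

**Data structure.** For each step and each key, store the slab structure for the test planes of the chunk's nodes. A plane is named by a position in the chunk and an index at that member's node, using $O(\log s)$ bits. Each cell stores an $O(\log s)$-bit instruction for each member: move to a given child, enter a given subpatch, or become IN or OUT. The whole record has $O^*(1)$ bits.

We address the records by a minimal perfect hash function. For $t$ keys of $O(\log n)$ bits, this takes $O(t+\log\log n)$ bits and constant evaluation time [19]. The keys need not be stored, since every key that arises is valid. By Lemma 11, some choice of priorities makes the total size $\sum_sO^*(n/s^{1/4})=O(n)$ bits.

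**Querying.** In each step, for each chunk, we compute the key and search its record in $O(\log s)$ time. A plane named by the record is fetched in constant time from the member's $S$-label and code.

We then update all codes of the chunk at once by table lookup. The old codes and the instructions occupy $(\log\log n)^{O(1)}$ bits, so the tables have size $n^{o(1)}$. The total time is
$$O(K)+\sum_{1<s\le S}O\big((K/\log^2s+1)\log s\big)=O(K+\log S).$$
At the end, we know for each candidate whether $q\in X_c$. By Lemma 10(1), every color with a heavy owner is a candidate. We have proved:

**Lemma 12.** *With $O(n)$ space over all levels, we can do the following for each level $K$. In $O(\log n)$ time we accept or reject $q$, and we always accept if its depth is at most $K$. For an accepted $q$, in $O(\log n+K)$ time we report a set of present colors that includes all colors with heavy owners.*

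### 3.3 Light items

The next lemma applies the reweighting method of [12, 21].

**Lemma 13.** *For any $g\ge1$, a multiset of $O(n)$ planes can be partitioned into groups of size at most $g$ with the following property. If $x$ planes pass below a point, they lie in $O((x/g+1)\log n)$ groups.*

*Proof.* Choose a test point in each of the $O(n^3)$ faces of the arrangement. Let $x(q)$ be the larger of $g$ and the number of planes below $q$. Start with weights $w(q)=1$, and let $\Phi=\sum_qw(q)$.

Suppose $\nu>g$ planes remain. Give $q$ the *mass* $w(q)/x(q)$, so the total mass is at most $\Phi/g$. Summed over all planes, the mass above a plane is at most $\Phi$. Thus half of the remaining planes have mass at most $2\Phi/\nu$ above them.

Dualize, and take a shallow cutting of the weighted test points at this level. It has $O(\nu/g)$ prisms, so one of them contains $\Omega(g)$ remaining planes. Form a group from $g$ of these, or from all of them if there are fewer. The test points above some member of the group have total mass $O(\Phi/\nu)$. Multiply the weight of each such $q$ by $1+g/x(q)$. This multiplies $\Phi$ by $1+O(g/\nu)$.

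The last $g$ or fewer planes form one more group. At the end, $\Phi=n^{O(1)}$. If $q$ was reweighted $h$ times, then $(1+g/x(q))^h\le n^{O(1)}$, so $h=O((x(q)/g)\log n)$. ∎

**Lemma 14.** *The statement of Lemma 12 also holds for light owners and levels $K\ge\log n$, with reporting time $O(K+k)$.*

*Proof.* Let $g=\lceil S\log n\rceil^{17}$, and apply Lemma 13 separately to each of the $O(\log n)$ ranks. Store each group in an array.

For level $K$, take a shallow cutting of the light items with $x=S\max\{K,g\}$. We accept $q$ if it lies in a prism, which it does if its depth is at most $K$. Over the bounded query region, the conflict list of a prism consists of the items below its $O(1)$ top vertices. It therefore meets $O((x/g)\log n)$ groups, and the prism stores pointers to them. These pointers take $O(n)$ space over all levels.

*Case $K\ge g$.* The points at which a given item is the owner form an intersection of four halfspaces. Represent the item by their 16 coefficients. Finding the owners within a group is then simplex range reporting in $\mathbb R^{16}$, which takes $O(g)$ space and $O(g^{16/17})$ time plus the output size [22]. These structures are shared by all levels. Each color has only one owner, so searching all groups of the prism takes $O((SK/g)\log n\cdot g^{16/17}+k)=O(K+k)$ time.

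*Case $K<g$.* Here $x=\operatorname{polylog}n$. An item in a conflict list can be named with $O(\log x)$ bits, by one of the prism's group pointers and an offset. Store the list in this form, together with the structure of Theorem 9 encoded as in the remark following it. A query takes $O(\log x+k)$ time. Each level uses $n(\log\log n)^{O(1)}$ bits, and there are $O(\log\log n)$ such levels. ∎

### 3.4 The general case

Try the levels $K\ge\log n$ in increasing order until both Lemma 12 and Lemma 14 accept $q$. This happens at some $K=O(\log n+k)$, and the failed tests cost $O(\log n+k)$ in total. Every present color has a heavy or a light owner, so it is reported. We remove duplicates with an array of marks.

All objects in the construction have polynomial size. The random choices succeed with constant probability and can be checked in polynomial time. We conclude:

**Theorem 15.** *A set of $n$ colored points in $\mathbb R^3$ can be stored in $O(n)$ space so that the $k$ distinct colors in a query halfspace can be reported in $O(\log n+k)$ worst-case time. By lifting, the same bounds hold for disks in the plane.*

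## 4 Colored 3D Orthogonal Range Reporting

After three predecessor searches, costing $O(\log\log U)$, we may assume that coordinates are distinct ranks in $[n]=\{1,\dots,n\}$. We write $p\le q$ if $q$ dominates $p$. A color is now *present* at $q$ if it has a point $p\le q$. Fusion trees [17] answer predecessor queries among $\operatorname{polylog}n$ integers in constant time and linear space.

### 4.1 Capped queries

**Lemma 16.** *Given $N$ points in $[n]^3$ with weights in $[m]$, where $m=O(\log n)$, we can find a heaviest point dominated by $q$ in $O(\log\log n)$ time, using $O(N\operatorname{polylog}n)$ space.*

*Proof.* We recurse on instances in $[U_1]\times[U_2]\times[U_3]$. Call $U_i$ *large* if it exceeds a suitable constant. If at most one $U_i$ is large, we store, for each value of the other two coordinates, one threshold per weight in a fusion tree.

Suppose some large $U_i$ is at least $N^3$. Following Chan [6], cut that axis into blocks of length $\lceil\sqrt{U_i}\rceil$. Build one instance by deleting the empty blocks, and another by replacing each coordinate with its block number. A dictionary sends $q$ to the first instance if its block is nonempty, and to the second otherwise. In both, $U_i$ drops to at most $U_i^{9/10}$.

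In the remaining case, cut each large axis into $\lceil U_i^{1/9}\rceil$ equal slabs. This forms a grid of $O(N)$ cells. A *column* in direction $i$ is obtained by fixing a slab on each of the other two axes. At least two axes are large, so every column shrinks some large $U_i$ to at most $U_i^{9/10}$.

Discard, one at a time, any point that dominates another point of at least the same weight. For each remaining point $p$ and each axis $i$, follow the ray from $p$ in direction $i$. Its *end*, if it has one, is the first position that dominates another point of weight at least $w(p)$. The instance for a column contains each $p$ such that $p$ or one of its ends lies in the column. We move $p$ to the lowest position of the column that dominates it. Each point enters at most 12 instances.

Let $q$ lie in cell $\Delta$, and let $p$ be a heaviest point dominated by $q$. Call $p$ *simple* if it shares at most one slab with $\Delta$. If it shares exactly two, it precedes $\Delta$ in some direction $i$.

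Suppose that its ray in that direction ends before $\Delta$. Then $q$ dominates the point $p'$ responsible for this end, which must have the same weight. The point $p'$ also precedes $\Delta$ on axis $i$. It is no larger than $p$ on the other two axes, and smaller on at least one of them, as neither point was discarded. Replacing $p$ by $p'$ repeatedly, we may assume one of the following:

- $p$ is simple;
- $p$ or one of its ends lies in $\Delta$, so $p$ belongs to all three column instances through $\Delta$;
- $p$ *passes* $\Delta$ in a direction $i$, meaning that its ray crosses all of $\Delta$ without ending.

Simple points are handled by one threshold for each weight and axis. For passing points, let $A(j,i)$ be the set of those with weight $j$ and direction $i$. Call $(j,i)$ *live* if, on each of the other two axes, the coordinate of $q$ is at least the minimum over $A(j,i)$. This is necessary for $q$ to dominate a point of $A(j,i)$. Let $(j^*,i^*)$ be a live pair of largest weight. If there is none, choose $i^*$ arbitrarily.

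We claim that for every live $(j,i)$ with $i\ne i^*$, the query dominates the point $u\in A(j,i)$ of least $i^*$-coordinate. Let $\ell$ be the third axis, and choose $v\in A(j^*,i^*)$ with $v_\ell\le q_\ell$. If $v_\ell\le u_\ell$, then the last position of $u$'s ray in $\Delta$ dominates $v$. As $j^*\ge j$, this contradicts the fact that $u$ passes. So $u_\ell<v_\ell\le q_\ell$. Also $u_{i^*}\le q_{i^*}$ by liveness, and $u$ precedes $\Delta$ on axis $i$. This proves the claim.

The ranks of $q$ among $O(m)$ thresholds on each axis thus determine $i^*$, the best simple point, and the best passing point in the other two directions. We store this information in a table of size $O(m^3)$ for each cell. We then recurse only in the column through $\Delta$ in direction $i^*$, which contains all remaining possibilities for $p$.

The recursion has depth $O(\log\log n)$, and a query spends constant time per level. The space is $O(Nm^3)\cdot12^{O(\log\log n)}$. ∎

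**Lemma 17.** *Given $N\le n^{O(1)}$ colored points in $[n]^3$ and $m=O(\log n)$, there is a structure of size $O(N\operatorname{polylog}n)$ with the following behavior. In $O(\log\log n)$ time, it either declares that the depth of $q$ is $0$ or at least $m$, or returns one of $O(Nm^2)$ stored points $z\le q$ with the same present colors as $q$.*

*Proof.* Break ties by another rank reduction. For $j\le m$, give weight $j$ to each minimal point of the region of depth at least $j$.

Decreasing any coordinate of such a point $z$ loses exactly one color, so $z$ has depth $j$. Suppose a sample contains these at most three colors and no other color present at $z$. Then $z$ is a vertex of the union of the sampled upward orthants. With sampling probability $1/(2m)$, this happens with probability $\Omega(m^{-3})$. A union of orthants in $\mathbb R^3$ has linear complexity, so there are $O(Nm^2)$ such points.

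Apply Lemma 16. If the returned weight is less than $m$, it equals the depth of $q$, and so the same colors are present at $z$ and $q$. ∎

For $m=2$, this count also shows that the intersection of two unions of upward orthants is a union of linearly many orthants.

### 4.2 Linear space

We use two further results.

- Stabbing queries among $N$ boxes that are unbounded in one common direction take $O(N)$ space and $O(1+\log_wN+k)$ time, where $w$ is the word size [10]. For $N=\operatorname{polylog}n$ this is $O(1+k)$, including the rank reduction.
- Shallow cuttings exist for dominance [1]. The cells are downward orthants, and one containing $q$ can be found in $O(\log\log n)$ time with linear space [6].

The union of the upward orthants of each color decomposes into linearly many disjoint boxes, unbounded in the third direction, each lying in the orthant of one point. The first result above therefore gives $O(\log n+k)$ query time in linear space, as noted in [9]. It remains to treat $k\le\log n$.

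**Transformation.** As in [7, 8], map $q$ to $q^*=(4^{-q_1},4^{-q_2},4^{-q_3})$, and map an input point $p$ to the plane $\sum_i4^{p_i}x_i=7/2$. Then $p\le q$ iff $q^*$ lies strictly on the origin's side of this plane, which we regard as "above". Perturb the planes into general position. This map is used only in preprocessing.

We also need a converse. If all $a_i\ge0$, the solutions $q\in[n]^3$ of $\sum_ia_i4^{-q_i}<b$ form a union of $O(1)$ upward orthants. Indeed, assume $b>0$, and let $u_i\ge1$ be the least integer with $a_i4^{-u_i}<b/3$. Every $q\ge u$ is a solution. Any other solution has $q_i=u_i-1$ for some $i$, and we fix this coordinate and use induction on the dimension.

Run the anchoring procedure of Section 3.1 up to the first level that is at least $\log n$. The items are now the disjoint boxes, each carrying the plane of its point. The owner of a present color is the box containing $q$. Lemma 10 uses only the planes of the items, so it still applies.

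**Heavy items.** Fix a level $K$. Replace $J_c$ and $I_S$ by their Minkowski sums with $\mathbb R^3_{\ge0}$, clipped to $W$, and call the results $\hat J_c$ and $\hat I_S$. They still have linear complexity. Since all input planes have positive coefficients, Lemma 10 remains valid and $I_S\subseteq\hat I_S\subseteq X_c$.

For each color with heavy items, create three auxiliary colors, present at $q$ under these conditions:

1. $q^*\notin\hat J_c$;
2. $q^*\notin\hat J_c$ and $q^*\notin\hat I_S$;
3. $q^*\notin\hat J_c$ and $q^*\notin O_S$.

By the converse above and the observation after Lemma 17, they can be represented by $O(n'\log n+n/\sqrt S)$ points in total. If $k\le K$, only $O(K)$ auxiliary colors are present. Apply Lemma 17 with a sufficiently large $m=O(K)$, and reject $q$ if its auxiliary depth is at least $m$.

With each stored point $z$, list the colors that satisfy condition 1 at $z$. Such a color is absent if condition 2 fails, and present if condition 3 holds. Otherwise $z^*$ lies in a pocket, which we record. Any query $q$ that returns $z$ has $q^*\in O_S$, and $q^*$ is beyond every facet of $\hat I_S$ that $z^*$ is beyond. By Lemma 4, $q^*$ lies in the same pocket.

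The color is then present iff $q$ dominates one of the at most $S$ points whose planes carry that patch. We test this in constant time, by a stabbing query on a decomposition of the union of their orthants into disjoint boxes. The patch structures take $O(n)$ space and are shared by all levels. For large $C$, everything else takes $O(n/\log n)$ space per level. The query time is $O(\log\log n+K)$.

**Light items.** There are $O(\log\log n)$ ranks. For each rank, take a shallow cutting of the points of its items, with parameter a large constant times $S\log n$. Build a stabbing structure on the boxes in each conflict list. This takes $O(n)$ space in total.

For level $K$, take a shallow cutting of all light items with parameter $SK$, and reject $q$ if it lies in no cell. The corner of a cell dominates $O(SK)$ light items. Hence, for each rank greater than $K$, it lies in some cell of that rank's cutting. We store pointers to these cells, using $O((1+n/(SK))\log\log n)$ words for the level. A query follows the pointers and finds all light owners in $O(\log\log n+k)$ time.

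**Querying.** Try the levels $K\ge\log\log n$ in increasing order until both parts accept. Each rejection costs $O(\log\log n)$, and both parts accept once $K\ge k$. If every level is rejected, then $k>\log n$, and we use the $O(\log n+k)$ structure. The total time is $O(\log\log n+k)$.

**Theorem 18.** *A set of $n$ colored points in $[U]^3$ can be stored in $O(n)$ words so that the $k$ distinct colors in a query dominance range can be reported in $O(\log\log U+k)$ worst-case time.*

A range tree on each axis splits a box into eight dominance queries on canonical subsets, at the cost of a logarithmic factor in space per axis. Each color is then reported at most eight times, and we remove the duplicates.

**Corollary 19.** *For arbitrary axis-aligned boxes in $[U]^3$, the same query time can be achieved with $O(n\log^3n)$ words.*
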